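\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\dx}{\,\mathrm d\mathbf x}

\title{Discrete normalized gradient flow for two-component Bose--Einstein condensates: Optimal time steps, global convergence and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the time step $\tau$ of the gradient flow with semi-implicit discretization (GFSI) may be for rotating two-component condensates with a Josephson junction. Let $E_0$ be the initial energy. For repulsive miscible interactions, GFSI dissipates the energy and converges to a stationary state whenever $\tau E_0\le1+\sqrt2$, provided that the junction is absent or the two self-interactions are equal. This includes the single-component model, and the constant $1+\sqrt2$ is optimal for energy dissipation. An explicit correction covers all other miscible repulsive cases and moderately immiscible ones. For the whole class of interaction matrices considered by Feng, Liu and Tang we find the optimal order of the threshold. Without rotation, we also obtain convergence of positive data to a ground state under a step restriction that does not involve the initial value. Finally, we show that convergence for all time steps is false: for every $\tau>0$ there is a repulsive miscible model for which GFSI oscillates forever, and the initial energy can be bounded independently of $\tau$.
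\end{abstract}

\section{Introduction}

A rotating two-component Bose--Einstein condensate with an internal Josephson junction is described by a wave function $\Psi=(\psi_1,\psi_2)^\top$ on a bounded Lipschitz domain $\Omega\subset\R^d$, $d=2,3$. Its Gross--Pitaevskii energy is
\begin{equation}\label{energy}
E(\Psi)=\sum_{i=1,2}\int_\Omega\Big(\tfrac12|\nabla\psi_i|^2+V_i|\psi_i|^2+\tfrac12\rho_i(\Psi)|\psi_i|^2-\omega_i\overline{\psi_i}L_z\psi_i\Big)\dx+2\beta\,\mathrm{Re}\int_\Omega\psi_1\overline{\psi_2}\dx .
\end{equation}
Here $\rho_i(\Psi)=k_{i1}|\psi_1|^2+k_{i2}|\psi_2|^2$ and $L_z=-\mathrm i(x\partial_y-y\partial_x)$. We write $K=(k_{ij})$ and $k_m=\max|k_{ij}|$. Ground states minimize $E$ on
\[
\MM=\{\Psi\in[H_0^1(\Omega)]^2:\ \|\Psi\|_{L^2}=1\},
\]
and stationary states solve $\HH_\Psi\Psi=\mu\Psi$ in $\MM$, where $\HH_\Psi$ is the Hamiltonian with frozen density. The GFSI algorithm \cite{BD,BC} computes them from $\Psi^0=\Psi_0\in\MM$ by
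\begin{equation}\label{GFSI}
(I+\tau\HH_{\Psi^n})\widetilde\Psi^{n+1}=\Psi^n,\qquad \Psi^{n+1}=\widetilde\Psi^{n+1}/\|\widetilde\Psi^{n+1}\|_{L^2}.
\end{equation}

For one component, Bao and Du \cite{BD} proved energy decay in the linear case, and local convergence was studied in \cite{FJ,H}. Energy decay for the nonlinear problem was long open (see \cite{HJ}). Feng, Tang and Wang \cite{FTW} proved it, together with global convergence, for sufficiently small steps. Global results for other iterations can be found in \cite{HP,HSY,HLP,LZZ}.

The work closest to ours is that of Feng, Liu and Tang \cite{FLT}. For the model \eqref{energy} they prove energy dissipation and convergence under the restriction
\begin{equation}\label{old}
\tau<\min\Big\{C\,k_m^{-\frac4{4-d}}E_0^{-\frac d{4-d}},\ \frac1{4E_0}\Big\},\qquad E_0:=E(\Psi_0),
\end{equation}
where $C$ depends on the domain and the trap. We are not aware of a weaker restriction in the literature. For a fixed initial value and strong interactions, $E_0$ is of order $k_m$. Then \eqref{old} is of order $k_m^{-3}$ in 2D and $k_m^{-7}$ in 3D. The computations in \cite{FLT} show dissipation for far larger steps, and convergence even when dissipation fails. Two questions follow: what is the true threshold for dissipation, and does GFSI converge for every $\tau$?

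We prove the following.
\begin{enumerate}
\item[(i)] If $k_{11},k_{22}>0$ and $0\le k_{12}\le\sqrt{k_{11}k_{22}}$, then dissipation and convergence hold for
\begin{equation}\label{new}
\tau\le\frac{1+\sqrt2}{E_0+(\frac32+\sqrt2)\,b},\qquad b=\bigg(\sqrt{\frac{\max_ik_{ii}}{\min_ik_{ii}}}-1\bigg)|\beta|
\end{equation}
(Theorems \ref{main} and \ref{conv}). In the regime above this is of order $k_m^{-1}$ in both dimensions. The constant $1+\sqrt2$ is optimal for dissipation (Theorem \ref{sharp}). A similar bound holds for $k_{12}<(2+\sqrt2)\sqrt{k_{11}k_{22}}$.
\item[(ii)] For every $K$ allowed in \cite{FLT}, it suffices that $\tau\le c/(k_mE_0\log(2+k_m))$ in 2D and $\tau\le c/(k_mE_0)^2$ in 3D, with an absolute constant $c$ (Theorem \ref{general}). Both orders are optimal for dissipation in that class (Theorem \ref{orders}).
\item[(iii)] For $K$ as in (i), without rotation and for positive data, the initial value can be removed from the restriction, and the limit is a ground state (Theorem \ref{free}).
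\item[(iv)] GFSI does not converge for every $\tau$, even for $K$ as in (i) (Theorem \ref{counter}). The example also shows that $b$ cannot be dropped from \eqref{new}.
\end{enumerate}
The single-component model is the case $V_1=V_2$, $\omega_1=\omega_2$, $\beta=0$, $k_{ij}\equiv k$, $\psi_1=\psi_2$. There $b=0$, so (i) and (iii) give explicit restrictions for the scheme of \cite{BD,FTW}.

We start from the energy identity used in \cite{FLT}, whose remainder is estimated there by Sobolev inequalities. For (i) we instead compare the remainder pointwise with the residual of the scheme, tested against the gradient of a convex function. Testing with convex functions is the classical idea behind Kato's inequality, and a maximum principle for the ground state already appears in the local analysis of \cite{H}. The new ingredients are the convex function \eqref{Phi} and the sharp inequality of Lemma \ref{pointwise}.

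Section 2 fixes the setting. Section 3 treats energy dissipation and Section 4 global convergence. Section 5 contains the examples, and Section 6 lists what remains open.

\section{The setting and basic properties}

We keep the two assumptions of \cite{FLT} throughout.
\begin{enumerate}
\item[\textbf{A1}:] $V_i\in L^\infty(\Omega)$ and $V_i\ge\frac{1+\alpha}2\omega_i^2(x^2+y^2)+|\beta|$ for some $\alpha>0$.
\item[\textbf{A2}:] $K$ is symmetric, and it is positive definite or has non-negative entries.
\end{enumerate}
Some results concern repulsive interactions:
\begin{enumerate}
\item[\textbf{A3}:] $k_{11},k_{22}>0$ and $k_{12}\ge0$.
\end{enumerate}
Under \textbf{A3} we set
\[
\vartheta=\max\Big\{1,\frac{k_{12}}{\sqrt{k_{11}k_{22}}}\Big\},\quad m=2\vartheta-1,\quad
\eta=\sqrt{\frac{\max_ik_{ii}}{\min_ik_{ii}}},\quad b=(\eta-1)|\beta|,\quad g=3+2\sqrt2 .
\]
The miscible case is $\vartheta=1$.

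\subsection{Notations}

Let $H=[H^1_0(\Omega)]^2$, with dual $H^*$. The real $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm. Products, quotients, powers and inequalities of vectors in $\R^2$ are taken componentwise, while $y\cdot z$ and $|y|$ are Euclidean. We write $\R^2_+=[0,\infty)^2$.

The Dirichlet operators
\[
\LL_i=-\tfrac12\Delta+V_i-|\beta|-\omega_iL_z
\]
are magnetic Schr\"odinger operators with vector potential $\omega_i(-y,x)$, extended by a zero entry if $d=3$. Their scalar potentials $V_i-|\beta|-\frac12\omega_i^2(x^2+y^2)$ are non-negative. We have
\[
\HH_{\mathbf 0}=\begin{pmatrix}\LL_1+|\beta|&\beta\\ \beta&\LL_2+|\beta|\end{pmatrix},\qquad
\HH_\Psi=\HH_{\mathbf 0}+\mathrm{diag}(\rho_1(\Psi),\rho_2(\Psi)),\qquad a(\ee):=\langle\HH_{\mathbf 0}\ee,\ee\rangle .
\]
Young's inequality and the diamagnetic inequality give
\begin{equation}\label{coer}
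a(\ee)\ge\frac{\alpha}{2(1+\alpha)}\|\nabla\ee\|^2,\qquad a(\ee)\ge\tfrac12\big\|\nabla|\ee|\big\|^2 .
\end{equation}
By \textbf{A2}, $a(\Psi)\le E(\Psi)$. We also use the diamagnetic inequality for semigroups (see \cite{HS}):
\begin{equation}\label{dia}
|e^{-t\LL_i}f|\le e^{t\Delta/2}|f|\qquad(t>0,\ f\in L^2(\Omega)).
\end{equation}
On the right, $f$ is extended by zero and $e^{t\Delta/2}$ is the heat semigroup of $\R^d$.

\subsection{Properties of one step}

Put $\sigma=1/\tau$. We call a step \emph{well defined} if $\HH_{\Psi^n}+\sigma$ is coercive on $H$. This is automatic under \textbf{A3}. Writing $\Psi=\Psi^n$ and $\Psi^+=\Psi^{n+1}$, the step reads
\begin{equation}\label{step}
(\HH_\Psi+\sigma)\Psi^+=\gamma\Psi,\qquad\gamma=\gamma_n=\sigma/\|\widetilde\Psi^{n+1}\|>0 .
\end{equation}
We abbreviate
\[
\ee=\Psi^+-\Psi,\qquad u=(|\psi_1|,|\psi_2|),\qquad v=(|\psi_1^+|,|\psi_2^+|).
\]
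The identity in the next lemma is contained in \cite[Section 3]{FLT}.

\begin{lemma}\label{identity}
For a well-defined step,
\begin{gather}
\langle\HH_\Psi\Psi^+,\Psi^+\rangle\le\gamma-\sigma\le2E(\Psi),\label{gamma}\\
E(\Psi)-E(\Psi^+)=a(\ee)+\int_\Omega\Big(\sum_i\big(\sigma+\gamma+\rho_i(\Psi)\big)|e_i|^2-\tfrac12(v^2-u^2)^\top K(v^2-u^2)\Big)\dx.\label{id}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{step} with $\Psi^+$ gives the first inequality. With $M=\HH_\Psi+\sigma$, the Cauchy--Schwarz inequality gives
\[
1\le\langle M\Psi,\Psi\rangle(M^{-1}\Psi,\Psi)\le(\sigma+2E(\Psi))/\gamma,
\]
which is the second.

Next test \eqref{step} with $2\ee$. Since $2(\Psi^+,\ee)=\|\ee\|^2=-2(\Psi,\ee)$,
\[
\langle\HH_\Psi\Psi,\Psi\rangle-\langle\HH_\Psi\Psi^+,\Psi^+\rangle=\langle\HH_\Psi\ee,\ee\rangle+(\sigma+\gamma)\|\ee\|^2 .
\]
Now \eqref{id} follows from the expansion
\begin{equation}\label{expand}
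E(\Psi^+)-E(\Psi)=\langle\HH_\Psi\Psi^+,\Psi^+\rangle-\langle\HH_\Psi\Psi,\Psi\rangle+\tfrac12\int_\Omega(v^2-u^2)^\top K(v^2-u^2)\dx,
\end{equation}
which holds for any two elements of $H$.
\end{proof}

\section{Energy dissipation}

\subsection{Repulsive interactions}

\begin{theorem}[\bf Energy dissipation with the optimal constant]\label{main}
Assume \textbf{A1}, \textbf{A3} and $\vartheta<2+\sqrt2$. If $\Psi_0\in\MM$ and
\begin{equation}\label{taustar}
0<\tau\le\tau_*:=\frac{g-m}{2mE_0+gb},
\end{equation}
then $E(\Psi^{n+1})-E(\Psi^n)\le-a(\Psi^{n+1}-\Psi^n)$ for all $n\ge0$. For $\vartheta=1$, condition \eqref{taustar} is \eqref{new}.
\end{theorem}

The proof needs three lemmas. Let $\widehat K$ be $K$ with $k_{12}$ replaced by $\hat k_{12}=k_{12}/\vartheta$. It is positive semidefinite, and $0\le\widehat K\le K\le\vartheta\widehat K$ entrywise. Write $Q(y,z)=y^\top\widehat Kz$ and $Q(y)=Q(y,y)$.

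For any symmetric matrix $M$ with non-negative entries,
\begin{equation}\label{amgm}
(yz)^\top M(yz)\le(y^2)^\top M(z^2)\qquad(y,z\in\R^2),
\end{equation}
because $2y_iz_iy_jz_j\le y_i^2z_j^2+y_j^2z_i^2$.

Fix $\Gamma>0$. For $v\in\R^2_+$ define
\begin{equation}\label{Phi}
\Phi(v)=\max_{w\in\R^2_+}J(v,w),\qquad J(v,w)=\vartheta Q(wv)-\Gamma|w|^2-\tfrac12Q(w^2).
\end{equation}
Let $w=w(v)$ be the lexicographically smallest maximizer, which is a Borel function of $v$. Set
\[
\xi=\widehat K(wv),\qquad p=\widehat K(w^2),\qquad X=X(v)=w\xi,\qquad S=X\cdot v=Q(wv).
\]
Replacing the entries of a vector in $\R^2$ by their moduli does not decrease $J(v,\cdot)$. Hence $w$ is also a maximizer over $\R^2$, and
\begin{equation}\label{EL}
\vartheta v\xi=(\Gamma+p)w,\qquad\text{so that}\qquad\vartheta S=\Gamma|w|^2+Q(w^2).
\end{equation}
In particular, $w_i>0$ implies $v_i,\xi_i>0$. Since $k_{ii}>0$, \eqref{EL} also gives $|w|\le C|v|$. Thus $|X|\le C|v|^3$ and $0\le\Phi(v)\le C|v|^4$.

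\begin{lemma}\label{mult}
The function $\Phi$ is convex and non-decreasing in each variable. For $u,v,h\in\R^2_+$, with $w,p,X,S$ taken at $v$,
\begin{enumerate}
\item[(i)] $\Phi(h)\ge\Phi(v)+2\vartheta X\cdot(h-v)$;
\item[(ii)] $X_1v_2+X_2v_1\le\eta S$;
\item[(iii)] $\vartheta Q(hv)\le\Gamma|h|^2+p\cdot h^2$;
\item[(iv)] $(X\cdot u)^2\le|w|^2\,Q(Xv,u^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $J(\cdot,w)$ is convex and non-decreasing on $\R^2_+$, with gradient $2\vartheta w\widehat K(wv)$. This proves the first statement and (i).

(ii) Let $y^\dagger=(y_2,y_1)$ and $\delta=(\sqrt{k_{22}/k_{11}},\sqrt{k_{11}/k_{22}})$, so that $Q(y^\dagger)=Q(\delta y)$. For $h\in\R_+^2$ put $h'=\delta h/\eta$. Then $h'\le h$ and $h'^2\le\delta h^2$. Hence
\[
J(v^\dagger/\eta,h^\dagger)=\vartheta Q(h'v)-\Gamma|h|^2-\tfrac12Q(\delta h^2)\le J(v,h').
\]
Therefore $\Phi(v^\dagger/\eta)\le\Phi(v)$, and (i) gives $X\cdot(v^\dagger/\eta-v)\le0$.

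(iii) The function $G(y)=\vartheta Q(\sqrt y\,v)-\Gamma(y_1+y_2)$ is homogeneous of degree one and superadditive on $\R^2_+$, since $\sqrt{y_1y_2}$ is. Thus, for $t>0$,
\[
0\ge J\big(v,\sqrt{w^2+th^2}\big)-J(v,w)\ge tG(h^2)-t\,p\cdot h^2-\tfrac{t^2}2Q(h^2).
\]
Divide by $t$ and let $t\to0$.

(iv) If $w_2=0$, then $X_2=0$ and $Q(Xv,u^2)\ge k_{11}w_1v_1\xi_1u_1^2=\xi_1^2u_1^2$, which suffices. The case $w_1=0$ is symmetric.

Suppose now that $w_1,w_2>0$, and label the components so that $\xi_1\ge\xi_2$. The matrix $\Pi_{ij}=\hat k_{ij}w_jv_j/\xi_i$ is stochastic and $\det\Pi\ge0$. It preserves the order of the two entries of a vector, because
\[
(\Pi y)_1-(\Pi y)_2=(\det\Pi)(y_1-y_2).
\]
By the definitions and \eqref{EL},
\[
p=\xi\,\Pi(w/v),\qquad w/v=\vartheta\xi/(\Gamma+p),\qquad\widehat K(Xv)=\xi\,\Pi\xi .
\]
If $p_1<p_2$, the second relation gives $w_1/v_1>w_2/v_2$, and then the first gives $p_1\ge p_2$. Hence $p_1\ge p_2$. The numbers $D_i=(\Gamma+p_i)(\Pi\xi)_i$ therefore satisfy $D_1\ge D_2>0$. Using $w_i^2=\vartheta w_iv_i\xi_i/(\Gamma+p_i)$, we find
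\[
\sum_i\frac{X_i^2}{(\widehat K(Xv))_i}-|w|^2=\sum_iw_i^2\,\frac{\xi_i-(\Pi\xi)_i}{(\Pi\xi)_i}
=\vartheta\hat k_{12}w_1w_2v_1v_2(\xi_1-\xi_2)\Big(\frac1{D_1}-\frac1{D_2}\Big)\le0 .
\]
The Cauchy--Schwarz inequality now gives (iv).
\end{proof}

Set $\sigma'=\sigma-b$. For $u,v\in\R^2_+$ define
\[
F(u,v)=\gamma u-(\sigma'+Ku^2)\,v .
\]
If $w(v)\ne0$, then $S>0$. In that case put $s=X\cdot u/S\ge0$. Lemma \ref{mult}(iv) and the entrywise bound $K\ge\widehat K$ yield
\begin{equation}\label{XF}
-X\cdot F\ge S\Big(\sigma'-\gamma s+\frac{S}{|w|^2}\,s^2\Big).
\end{equation}

\begin{lemma}\label{kato}
Under \textbf{A1} and \textbf{A3}, every step satisfies $\int_\Omega X(v)\cdot F(u,v)\dx\ge0$ for every $\Gamma>0$.
\end{lemma}

\begin{proof}
Since $u,v\in L^6$, both $X(v)$ and $F(u,v)$ lie in $L^2$. With $j\ne i$, equation \eqref{step} reads
\begin{equation}\label{comp}
\LL_i\psi_i^+=\gamma\psi_i-(\sigma+|\beta|+\rho_i(\Psi))\psi_i^+-\beta\psi_j^+\in L^2(\Omega).
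\end{equation}
So $\psi_i^+$ is in the domain of $\LL_i$.

Let $v^t=(|e^{-t\LL_1}\psi_1^+|,|e^{-t\LL_2}\psi_2^+|)$. By \eqref{dia}, the monotonicity of $\Phi$ and Jensen's inequality,
\[
\int_\Omega\Phi(v^t)\dx\le\int_{\R^d}\Phi(e^{t\Delta/2}v)\dx\le\int_\Omega\Phi(v)\dx .
\]
Put $Y_i=X_i\psi_i^+/v_i$, with $Y_i=0$ where $v_i=0$; there $X_i=0$ too. Lemma \ref{mult}(i) gives
\[
\sum_i(e^{-t\LL_i}\psi_i^+-\psi_i^+,Y_i)\le\int_\Omega X\cdot(v^t-v)\dx\le0 .
\]
Dividing by $t$ and letting $t\to0$, we get $\sum_i(\LL_i\psi_i^+,Y_i)\ge0$. By \eqref{comp},
\[
0\le\int_\Omega\Big(X\cdot\big(\gamma u-(\sigma+Ku^2)v\big)+|\beta|(X_1v_2+X_2v_1-S)\Big)\dx .
\]
By Lemma \ref{mult}(ii), the last term is at most $bS$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $\Gamma=\sigma+\gamma$, and suppose that $0<m\gamma\le g\sigma'$. Put $c=(4-2\sqrt2)m/\sigma'$. Then for all $u,v\in\R^2_+$, with $f=v-u$,
\[
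P(u,v):=\Gamma|f|^2+(Ku^2)\cdot f^2-\tfrac12(v^2-u^2)^\top K(v^2-u^2)\ \ge\ c\,X(v)\cdot F(u,v).
\]
\end{lemma}

\begin{proof}
Substitute $u=v-f$, and let $h=(|f_1|,|f_2|)$. Using \eqref{amgm}, Lemma \ref{mult}(iii) and $Q(f^2-2w^2)\ge0$ in turn, we obtain
\begin{align*}
P&=\Gamma|f|^2-2(vf)^\top K(vf)+(v^2)^\top K(f^2)+\tfrac12(f^2)^\top K(f^2)\\
&\ge\Gamma|f|^2-\vartheta Q(hv)+\tfrac12Q(f^2)\\
&\ge-p\cdot f^2+\tfrac12Q(f^2)\ \ge\ p\cdot f^2-2Q(w^2).
\end{align*}
If $w=0$, then $X=0$ and we are done. Otherwise, the Cauchy--Schwarz inequality for $Q$ and \eqref{amgm} give
\[
S^2(1-s)^2=(X\cdot f)^2=Q(wv,wf)^2\le S\,Q(wf)\le S\,p\cdot f^2 .
\]
Together with \eqref{EL} and \eqref{XF}, this implies
\begin{align*}
\frac{P-cX\cdot F}{S}&\ge(1-s)^2-2\vartheta+2\Gamma\frac{|w|^2}{S}+c\sigma'-c\gamma s+c\,\frac{S}{|w|^2}s^2\\
&\ge s^2-\big(2+c\gamma-\sqrt{8c\Gamma}\big)s+c\sigma'-m .
\end{align*}
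The constant term is $(3-2\sqrt2)m\ge(\sqrt2-1)^2$.

To bound the linear term, let $c_0=4-2\sqrt2$ and $y=c\gamma+c_0$. The hypothesis gives $y\le c_0(g+1)=8$. Also $c\Gamma\ge y$, because $c\sigma\ge c_0$. Therefore
\[
2+c\gamma-\sqrt{8c\Gamma}\le2-c_0+y-\sqrt{8y}\le2-c_0=2(\sqrt2-1).
\]
Since $s\ge0$, we conclude that $P-cX\cdot F\ge S\,(s-\sqrt2+1)^2\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose inductively that $E(\Psi^n)\le E_0$. By \eqref{gamma} and \eqref{taustar},
\[
m\gamma\le m(\sigma+2E_0)\le g(\sigma-b).
\]
Since $|e_i|\ge|v_i-u_i|$ and $\rho_i\ge0$, the integrand in \eqref{id} is at least $P(u,v)$. By Lemmas \ref{pointwise} and \ref{kato},
\[
E(\Psi^n)-E(\Psi^{n+1})\ge a(\ee)+c\int_\Omega X(v)\cdot F(u,v)\dx\ge a(\ee).
\]
This also closes the induction.
\end{proof}

\subsection{General interactions}

Define
\[
\Theta(k,\mathcal E)=k\,\mathcal E\log(2+k)\quad\text{if }d=2,\qquad\Theta(k,\mathcal E)=(k\,\mathcal E)^2\quad\text{if }d=3.
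\]

\begin{theorem}[\bf Energy dissipation with the optimal order]\label{general}
There is an absolute constant $c_*>0$ with the following property. Assume \textbf{A1} and \textbf{A2}, and let $\Psi_0\in\MM$ and $\tau\,\Theta(k_m,E_0)\le c_*$. Then every step is well defined, and
\[
E(\Psi^{n+1})-E(\Psi^n)\le-\tfrac12a(\Psi^{n+1}-\Psi^n),\qquad n\ge0 .
\]
\end{theorem}

\begin{proof}
Write $k=k_m$ and $\Theta=\Theta(k,E_0)$. We first show that, with an absolute constant $C_1$,
\begin{equation}\label{form}
k\int_\Omega|Z|^2|\ee|^2\dx\le\tfrac18a(\ee)+C_1\Theta\|\ee\|^2\qquad\text{if }Z\in\MM,\ a(Z)\le2E_0,\ \ee\in H .
\end{equation}
Extend $z=|Z|$ and $|\ee|$ by zero, and use the second inequality in \eqref{coer}. If $d=3$, the left side is at most
\[
k\|z\|_6^2\|\ee\|_3^2\le CkE_0\|\ee\|\,a(\ee)^{1/2},
\]
and Young's inequality gives \eqref{form}.

If $d=2$, we use the frequency splitting of Brezis and Gallouet \cite{BG}. Write $z=z_<+z_>$, with a Fourier cutoff at $R=((1+k)E_0)^{1/2}$. The Cauchy--Schwarz and Ladyzhenskaya inequalities give
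\[
\|z_<\|_\infty^2\le CE_0\int_{|\zeta|<R}\frac{\mathrm d\zeta}{E_0+|\zeta|^2}\le CE_0\log(2+k),\qquad
\|z_>\|_4^2\le C\|z_>\|\|\nabla z_>\|\le\frac{CE_0}R .
\]
Moreover $\|\ee\|_4^2\le C\|\ee\|\,a(\ee)^{1/2}$ and $(kE_0/R)^2\le kE_0$. So \eqref{form} follows again.

Take $c_*=1/(4C_1)$, and suppose that $E(\Psi)\le E_0$. Since $|\rho_i(\Psi)|\le k|u|^2$, \eqref{form} shows that the step from $\Psi$ is well defined for every step size $\tau'\in(0,\tau]$. The integrand in \eqref{id} is at least $\big(1/\tau'-2k(|u|^2+|v|^2)\big)|\ee|^2$. Hence, by \eqref{form},
\[
a(\Psi^+)\le2E_0\quad\Longrightarrow\quad E(\Psi)-E(\Psi^+)\ge\tfrac12a(\ee)\quad\Longrightarrow\quad a(\Psi^+)\le E_0 .
\]
By the spectral theorem, $\Psi^+$ is continuous in $H$ as a function of $\tau'$, and it tends to $\Psi$ as $\tau'\to0$. As $a(\Psi^+)$ cannot enter $(E_0,2E_0]$, it stays at most $E_0$ up to $\tau'=\tau$. Induction on $n$ finishes the proof.
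\end{proof}

\section{Global convergence of the GFSI}

\begin{theorem}[\bf Global convergence]\label{conv}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{general}, the whole sequence $\{\Psi^n\}$ converges in $H$ to a stationary state.
\end{theorem}

\begin{proof}
As in \cite[Section 4]{FLT}, we combine dissipation with the \L ojasiewicz--Simon inequality.

The sequences $\{\Psi^n\}$ and $\{\gamma_n\}$ are bounded, by dissipation, \eqref{coer} and \eqref{gamma}. Then \eqref{step} shows that $\HH_{\mathbf 0}\Psi^{n+1}$ is bounded in $L^2$. So $\{\Psi^n\}$ is precompact in $H$.

Let $\ee_n=\Psi^{n+1}-\Psi^n$, $\mu(\Psi)=\langle\HH_\Psi\Psi,\Psi\rangle$ and $r(\Psi)=\HH_\Psi\Psi-\mu(\Psi)\Psi$. Equation \eqref{step} can be written as
\[
\HH_{\Psi^n}\Psi^n-(\gamma_n-\sigma)\Psi^n=-(\HH_{\Psi^n}+\sigma)\ee_n .
\]
Pairing this with $\Psi^n$, we deduce
\begin{equation}\label{res}
|\mu(\Psi^n)-\gamma_n+\sigma|+\|r(\Psi^n)\|_{H^*}\le C\|\ee_n\|_H .
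\end{equation}
Dissipation gives $\ee_n\to0$ in $H$, so every limit point $\Psi_s$ is stationary.

We use the following result \cite[Theorem 1]{FM}. Let $\mathcal G$ be real analytic on a Hilbert space, and let $z_*$ be a critical point at which $\mathcal G''$ is Fredholm of index zero. Then $|\mathcal G(z)-\mathcal G(z_*)|^{1-\theta}\le C\|\mathcal G'(z)\|$ near $z_*$, for some $\theta\in(0,\frac12]$.

This applies to the polynomial $\mathcal G(\Psi,\mu)=E(\Psi)-\mu(\|\Psi\|^2-1)$ on $H\times\R$, whose Hessian is a compact perturbation of an isomorphism. Hence
\[
|E(\Psi)-E(\Psi_s)|^{1-\theta}\le C\|r(\Psi)\|_{H^*}\qquad\text{for }\Psi\in\MM\text{ near }\Psi_s .
\]
Let $\varepsilon_n=E(\Psi^n)-E(\Psi_s)$, which decreases to $0$. If some $\varepsilon_n$ vanishes, the sequence is constant from then on. Otherwise, whenever $\Psi^n$ is near $\Psi_s$, dissipation and \eqref{res} give
\[
\varepsilon_n^\theta-\varepsilon_{n+1}^\theta\ge\theta\varepsilon_n^{\theta-1}(\varepsilon_n-\varepsilon_{n+1})\ge c\|\ee_n\|_H .
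\]
Sum this from an index at which $\|\Psi^n-\Psi_s\|_H$ and $\varepsilon_n$ are small. The sequence then stays near $\Psi_s$, and $\sum_n\|\ee_n\|_H<\infty$.
\end{proof}

Without rotation, positivity selects the ground state. For one component and small steps this is known from \cite{FTW}; see also \cite{HP,HLP}. We show that the step can be chosen without reference to $\Psi_0$. We may assume $\beta\le0$, after replacing $\psi_1$ by $-\psi_1$. Let $\mathcal T$ be the set of $\varphi\in\MM$ with non-negative components in $C_c^\infty(\Omega)$, and put
\[
\Lambda=\inf_{\varphi\in\mathcal T}\Big(a(\varphi)+\max_i\|\rho_i(\varphi)\|_\infty\Big).
\]
Any single trial function bounds $\Lambda$ from above.

\begin{theorem}[\bf A step size independent of the initial value]\label{free}
Assume \textbf{A1} and \textbf{A3}, with $\vartheta=1$, $\omega_1=\omega_2=0$ and $\beta\le0$. Let $\tau(\Lambda+3b)\le\frac32$. If both components of $\Psi_0\in\MM$ are non-negative and not identically zero, then the energy is eventually non-increasing, and $\Psi^n$ converges in $H$ to a ground state.
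\end{theorem}

\begin{proof}
\emph{Step 1: the energy is controlled by $\gamma$.} Note that $\sigma'\ge\sigma/2$. Take $\Gamma=\gamma^2/(4\sigma')$ in \eqref{Phi}. Where $w\ne0$, \eqref{EL} gives $S>\Gamma|w|^2$, and then \eqref{XF} gives $X\cdot F<0$. By Lemma \ref{kato}, $w=0$ almost everywhere. Lemma \ref{mult}(iii) with $h=v$ now gives $Q(v^2)\le\Gamma|v|^2$. With \eqref{gamma}, we obtain
\begin{equation}\label{Egamma}
E(\Psi^{n+1})\le\gamma_n-\sigma+\frac{\gamma_n^2}{8\sigma'} .
\end{equation}

\emph{Step 2: $\gamma_n$ cannot stay large.} The function $\widetilde\Psi^{n+1}$ is the unique minimizer of
\[
Z\mapsto\langle(I+\tau\HH_{\Psi^n})Z,Z\rangle-2(\Psi^n,Z).
\]
If $\Psi^n\ge0$, taking moduli of the components of $Z$ does not increase this functional. So all iterates are non-negative, and by \eqref{comp} no component vanishes identically. For $n\ge1$ the iterates are bounded, since $\Delta\psi_i^n\in L^2$ and $d\le3$. For $n\ge2$, the weak Harnack inequality \cite[Theorem 8.18]{GT} then bounds each component away from zero on compact subsets of $\Omega$.

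Fix $\varphi\in\mathcal T$ and $n\ge2$, and test \eqref{step} with $(\varphi_1^2/v_1,\varphi_2^2/v_2)$. We use Picone's inequality $\nabla v_i\cdot\nabla(\varphi_i^2/v_i)\le|\nabla\varphi_i|^2$ and the bound $\varphi_1^2v_2/v_1+\varphi_2^2v_1/v_2\ge2\varphi_1\varphi_2$. They give
\[
\gamma_n\sum_i\int_\Omega\varphi_i^2\,\frac{\psi_i^n}{\psi_i^{n+1}}\dx\le\sigma+\langle\HH_{\Psi^n}\varphi,\varphi\rangle .
\]
Let $\mathcal S_n=\sum_i\int_\Omega\varphi_i^2\log\psi_i^n\dx$. By Jensen's inequality,
\[
\mathcal S_{n+1}-\mathcal S_n\ge\log\frac{\gamma_n}{\sigma+\langle\HH_{\Psi^n}\varphi,\varphi\rangle},\qquad\mathcal S_n\le\log\|\varphi\|_4^2 .
\]
Therefore
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\frac{\gamma_n}{\sigma+\langle\HH_{\Psi^n}\varphi,\varphi\rangle}\le1 .
\end{equation}
Since $K$ is symmetric, $\langle\HH_{\Psi^n}\varphi,\varphi\rangle\le a(\varphi)+\max_i\|\rho_i(\varphi)\|_\infty$. Hence $\liminf\gamma_n\le\sigma+\Lambda$.

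\emph{Step 3: convergence.} The hypothesis gives $1+\tau\Lambda\le\frac52(1-\tau b)$. By \eqref{Egamma},
\[
\liminf_{n\to\infty}\tau\big(E(\Psi^n)+3b\big)\le\tau(\Lambda+3b)+\frac{(1+\tau\Lambda)^2}{8(1-\tau b)}\le\frac32+\frac{25}{32}<1+\sqrt2 .
\]
Thus \eqref{new} holds with some iterate as initial value. By Theorems \ref{main} and \ref{conv}, the energy is non-increasing from then on, and $\Psi^n$ converges to a stationary state $\Psi_s$.

By \eqref{res}, $\gamma_n\to\sigma+\mu(\Psi_s)$. So \eqref{liminf} gives $\mu(\Psi_s)\le\langle\HH_{\Psi_s}\varphi,\varphi\rangle$ for all $\varphi\in\mathcal T$. By density and by taking moduli, the same holds for all $\varphi\in\MM$. Since $K$ is positive semidefinite, \eqref{expand} shows that $E(\varphi)\ge E(\Psi_s)$.
\end{proof}

\section{Optimality and a counterexample}

\subsection{The constant $1+\sqrt2$}

\begin{theorem}\label{sharp}
Fix $\Omega$, data $V_i,\omega_i,\beta$ satisfying \textbf{A1}, a matrix $K^0$ satisfying \textbf{A3}, and a number $c>1+\sqrt2$. There is $\Psi_0\in\MM$ with the following property. For $K=\kappa K^0$ and all large $\kappa$, some $\tau$ with $\tau(E_0+3b)<c$ gives $E(\Psi^1)>E_0$.
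\end{theorem}

\begin{proof}
We may assume $k^0_{11}=1$. Let $\phi\in C_c^\infty(\Omega)$ be real with $\|\phi\|=1$, and let $t>0$. Take $\Psi_0=(\phi,0)^\top$ and $\tau=t/\kappa$. For $Z=(\phi/(1+t\phi^2),0)^\top$ we have
\[
(I+\tau\HH_{\Psi_0})(\widetilde\Psi^1-Z)=-\tau\HH_{\mathbf 0}Z .
\]
Hence $\widetilde\Psi^1\to Z$ in $L^2$ as $\kappa\to\infty$. Let $\hat\phi$ be the $L^2$-normalization of $\phi/(1+t\phi^2)$. Then $\tau b\to0$ and, by Fatou's lemma,
\[
\tau E_0\to\tfrac t2\|\phi\|_4^4,\qquad\liminf_{\kappa\to\infty}\tau E(\Psi^1)\ge\tfrac t2\|\hat\phi\|_4^4 .
\]
So we need $\frac t2\|\phi\|_4^4<c$ and $\|\hat\phi\|_4>\|\phi\|_4$. Both conditions are open in $L^4$, so it suffices to find a step function satisfying them.

Choose $r\in(2+2\sqrt2,2c)$. Let $t\phi^2$ equal $\sqrt2$ on a set of measure $\varepsilon|\Omega|$ and $r$ elsewhere, where $t$ is determined by $\|\phi\|=1$. As $\varepsilon\to0$, we have $\frac t2\|\phi\|_4^4\to r/2<c$. On the small set,
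\[
t\hat\phi^2\to y:=\sqrt2\,(1+r)^2/g>\sqrt2 .
\]
Since $\|\hat\phi\|=\|\phi\|$, on the complement we have $t\hat\phi^2=r-\varepsilon(y-\sqrt2)+o(\varepsilon)$. Therefore
\[
\frac{t^2}{|\Omega|}\big(\|\hat\phi\|_4^4-\|\phi\|_4^4\big)=\varepsilon\,(y-\sqrt2)(y+\sqrt2-2r)+o(\varepsilon).
\]
This is positive for small $\varepsilon$, because $y+\sqrt2-2r=\frac{\sqrt2}g(r-2-2\sqrt2)(r-\sqrt2)>0$.
\end{proof}

\subsection{Attractive and strongly immiscible interactions}

Part (i) of the next theorem shows that Theorem \ref{general} has the optimal order. It also shows that Theorem \ref{main} needs a restriction on the sign of $k_{12}$. Part (ii) shows that it needs some bound on $\vartheta$.

\begin{theorem}\label{orders}
Let $V_i=0$, $\omega_i=0$ and $\beta=0$. There is $C=C(\Omega)$ such that the following hold.
\begin{enumerate}
\item[(i)] For all $k,\mathcal E\ge C$, there are a positive definite $K$ with $k_m=k$, a $\Psi_0\in\MM$ and a $\tau\le C/\Theta(k,\mathcal E)$ such that the first step is well defined and $E_0\le\mathcal E<E(\Psi^1)$.
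\item[(ii)] For every $\tau\le1/C$, there are $K$ satisfying \textbf{A3} and $\Psi_0\in\MM$ such that $E_0\le C<E(\Psi^1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $0\in\Omega$, and write $B_r$ for the ball of radius $r$ about $0$. Fix $0\le\chi\in C_c^\infty(\Omega\setminus\{0\})$ with $\|\chi\|=1$. Fix a nonzero $\varphi\in C_c^\infty(B_{1/2})$ with $0\le\varphi\le1$, and put $\varphi_\ell=\varphi(\cdot/\ell)$. In both parts $\tau=\ell^2$.

(i) We first take $k_{11}=k_{22}=-k_{12}=k$. Let $R=\mathcal E^{-1/2}$, and let $z$ be the capacitary potential of $B_\ell$ in $B_R$, where $\ell\le R/2$. Then $z=1$ on $B_\ell$ and $\|\nabla z\|^2\le C\ell^{d-2}q$. Here $q=1/\log(R/\ell)$ if $d=2$, and $q=1$ if $d=3$.

We shall fix a small $\delta>0$, then a large $T\ge1$, and then let $k$ and $\mathcal E$ be large. Choose $U$ and $\ell$ such that
\[
U^2\ell^{d-2}q=\delta\mathcal E,\qquad kU^2\ell^2=T .
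\]
For $d=3$ this means $\ell=T/(\delta k\mathcal E)$. For $d=2$ it means $(\ell/R)^2\log(R/\ell)=T/(\delta k)$, which has a solution with $\ell/R\le k^{-1/4}$. In both cases $\ell\le R/2$ and $\tau\le C(\delta,T)/\Theta(k,\mathcal E)$.

Put $\varepsilon=\sqrt q/4\le\frac12$, and let $\Psi_0$ have the components
\[
\psi_{1,2}=U\Big(z\pm\frac{\varepsilon}{4T}\varphi_\ell\Big)+\nu\chi .
\]
For large $\mathcal E$ the two terms have disjoint supports. By Poincar\'e's inequality on $B_R$, the first terms have total mass at most $C\delta$. So $\nu\in(0,1)$ can be chosen to give $\Psi_0\in\MM$. We have $\tau\rho_1=-\tau\rho_2=\varepsilon\varphi_\ell$, and
\[
E_0\le CU^2\ell^{d-2}(q+\varepsilon^2)+C\le C\delta\mathcal E+C
\]
with $C$ independent of $T$. Fix $\delta$ so that $E_0<\mathcal E$ for large $\mathcal E$.

The components of $\widetilde\Psi^1$ solve $(1-\frac{\ell^2}2\Delta\pm\varepsilon\varphi_\ell)\widetilde\psi_{1,2}=\psi_{1,2}$. So the step is well defined, $\widetilde\psi_i\ge0$ and $\|\widetilde\Psi^1\|\le2$. Comparison with the Dirichlet problem for $\frac32-\frac{\ell^2}2\Delta$ on $B_\ell$ gives $\widetilde\psi_i\ge c_1U$ on $B_{\ell/2}$. Here and below the $c_j>0$ depend only on $d$ and $\varphi$. For $T\ge1/(2c_1)$,
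\[
\big(1-\tfrac{\ell^2}2\Delta\big)(\widetilde\psi_2-\widetilde\psi_1)=\varepsilon\varphi_\ell\Big(\widetilde\psi_1+\widetilde\psi_2-\frac U{2T}\Big)\ge c_1\varepsilon U\varphi_\ell .
\]
A second comparison gives $\widetilde\psi_2-\widetilde\psi_1\ge c_2\varepsilon U$ on $B_{\ell/2}$. Hence
\[
E(\Psi^1)\ge\frac k{32}\int_\Omega(\widetilde\psi_2^2-\widetilde\psi_1^2)^2\dx\ge c_3k\varepsilon^2U^4\ell^d=\frac{c_3T\delta}{16}\,\mathcal E .
\]
This exceeds $\mathcal E$ for large $T$. The strict inequalities persist when $k_{12}$ is increased slightly, and this makes $K$ positive definite.

(ii) We first take $k_{11}=k_{22}=0$ and $k_{12}=k$. Let $U^2=\ell^{2-d}$, and let $\mathbf n$ be a unit vector. Set
\[
\psi_1=U\varphi_\ell(\cdot-3\ell\mathbf n)+\nu\chi,\qquad\psi_2=U\varphi_\ell(\cdot+3\ell\mathbf n),
\]
with $\nu$ chosen to give $\Psi_0\in\MM$. For small $\ell$ the supports are disjoint, so $E_0\le C$ for all $k$.

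The potential $\rho_1$ vanishes on $B_{4\ell}+2\ell\mathbf n$, and $\rho_2$ vanishes on $B_{4\ell}-2\ell\mathbf n$. Comparison on these balls gives $\widetilde\psi_i\ge c_4U$ on $B_\ell$, uniformly in $k$. Since $\|\widetilde\Psi^1\|\le1$, we get $E(\Psi^1)\ge kc_4^4U^4|B_\ell|$. Take $k$ large, and then make $k_{11}=k_{22}$ slightly positive.
\end{proof}

\subsection{Failure of convergence}

\begin{theorem}[\bf No unconditional convergence]\label{counter}
Let $\Omega$ be a ball, $\omega_1=\omega_2=0$, $\beta<0$ and $V_1=V_2=|\beta|$. Let $(\lambda_1,\phi)$ be the first Dirichlet eigenpair of $-\frac12\Delta$, with $\phi>0$ and $\|\phi\|=1$. Take
\[
K=\mathrm{diag}(k,1/k),\qquad\Psi_0=(0,\phi)^\top,\qquad\text{so that}\qquad E_0=\lambda_1+|\beta|+\frac{\|\phi\|_4^4}{2k}.
\]
For every $\tau>0$ there are $c_\tau,k_\tau>0$ such that, for $k\ge k_\tau$,
\[
0\le\psi_1^{2j}\le k^{-1/2},\qquad\psi_1^{2j+1}\ge c_\tau\phi\qquad(j\ge0).
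\]
In particular, for large $k$ we have $\|\Psi^{n+1}-\Psi^n\|\ge c_\tau/2$ for all $n$, and GFSI does not converge.
\end{theorem}

\begin{proof}
All constants below are independent of $k$. Let $\mathcal D=-\frac12\Delta$ with Dirichlet conditions, and let $\|f\|_\phi=\|f/\phi\|_\infty$.

On a ball, for each $t>0$, the kernel of $e^{-t\mathcal D}$ lies between two positive multiples of $\phi(\mathbf x)\phi(\mathbf y)$ \cite{DS}. Write the resolvents below as Laplace transforms of this semigroup, and split the integral at a small time. For $f\ge0$ and any $\varepsilon>0$, this gives
\begin{equation}\label{green}
\|(1+\tau\mathcal D)^{-1}f\|_\phi\le\varepsilon\|f\|_\phi+C_\varepsilon(f,\phi),\qquad
\big(1+\tau(\mathcal D+|\beta|+1)\big)^{-1}f\ge c\,(f,\phi)\,\phi .
\end{equation}
As in the proof of Theorem \ref{free}, the iterates are non-negative. For the step from $\Psi$, the unnormalized result $\widetilde\Psi$ satisfies $\|\widetilde\Psi\|\le1$ and
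\begin{equation}\label{sys}
\big(1+\tau(\mathcal D+|\beta|+\rho_i(\Psi))\big)\widetilde\psi_i=\psi_i+\tau|\beta|\widetilde\psi_j\qquad(j\ne i).
\end{equation}

\emph{Step 1: an invariant set.} Let $s(\Psi)=\psi_1+\psi_2$ and $q(\Psi)=(\psi_2,\phi)$. Put
\[
A=1+\tau(\lambda_1+|\beta|+1),\quad C_1=1+\frac A{\tau|\beta|},\quad\varepsilon=\frac1{2A},\quad M=\max\{1,2AC_\varepsilon C_1\},
\]
and define
\[
\mathcal K=\big\{\Psi\in\MM:\ \Psi\ge0,\ \ (s(\Psi),\phi)\le C_1q(\Psi),\ \ \|s(\Psi)\|_\phi\le Mq(\Psi)\big\}.
\]
This set contains $\Psi_0$. For $\Psi\in\mathcal K$ we have $1\le\|s(\Psi)\|_\phi\le Mq(\Psi)\le M$. Hence $\rho_2(\Psi)\le1$ when $k$ is large. Testing the second equation in \eqref{sys} with $\phi$ gives
\[
A\,q(\widetilde\Psi)\ge q(\Psi)+\tau|\beta|(\widetilde\psi_1,\phi).
\]
Thus $(s(\widetilde\Psi),\phi)\le C_1q(\widetilde\Psi)$, and
\begin{equation}\label{lower}
\|\widetilde\Psi\|\ge q(\widetilde\Psi)\ge q(\Psi)/A\ge1/(AM).
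\end{equation}
Adding the two equations in \eqref{sys} gives $(1+\tau\mathcal D)s(\widetilde\Psi)\le s(\Psi)$. By \eqref{green},
\[
\|s(\widetilde\Psi)\|_\phi\le(\varepsilon M+C_\varepsilon C_1)\,q(\Psi)\le Mq(\Psi)/A\le Mq(\widetilde\Psi).
\]
So $\mathcal K$ contains all iterates.

\emph{Step 2: a small first component becomes large.} Let $\Psi\in\mathcal K$ and $\psi_1\le k^{-1/2}$. Then $\rho_1(\Psi)\le1$. By \eqref{sys}, \eqref{green} and \eqref{lower},
\[
\psi_1^+\ge\widetilde\psi_1\ge c\,\tau|\beta|\,q(\widetilde\Psi)\,\phi\ge c_\tau\phi,\qquad c_\tau:=\frac{c\,\tau|\beta|}{AM}.
\]

\emph{Step 3: a large first component becomes small.} Let $\Psi\in\mathcal K$ and $\psi_1\ge c_\tau\phi$. Since $\psi_1,\widetilde\psi_2\le M\phi$, \eqref{sys} gives
\[
(\mathcal D+kc_\tau^2\phi^2)\widetilde\psi_1\le C\phi .
\]
The function $\phi^{2/3}$ belongs to $H^1_0(\Omega)$. By Hopf's lemma,
\[
\mathcal D\phi^{2/3}=\phi^{-4/3}\big(\tfrac23\lambda_1\phi^2+\tfrac19|\nabla\phi|^2\big)\ge c\,\phi^{-4/3}.
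\]
The weighted arithmetic-geometric mean inequality then yields
\[
(\mathcal D+kc_\tau^2\phi^2)\phi^{2/3}\ge c'\big(\phi^{-4/3}+k\phi^{8/3}\big)\ge c'k^{7/12}\phi .
\]
By the comparison principle and \eqref{lower}, $\psi_1^+\le Ck^{-7/12}$. This is at most $k^{-1/2}$ for large $k$.

Since $\psi_1^0=0$, Steps 2 and 3 apply alternately.
\end{proof}

\section{Conclusion}

For repulsive miscible condensates with $b=0$, the largest uniform step that guarantees energy dissipation of GFSI is exactly $(1+\sqrt2)/E_0$. Over the whole class \textbf{A1}--\textbf{A2}, the threshold has order $1/\Theta(k_m,E_0)$. Below these thresholds the iterates converge, and some restriction on the step is necessary for convergence in the two-component model.

Our counterexample uses a Josephson junction with unequal self-interactions. We have not decided whether GFSI converges for every $\tau$ in the miscible case with $b=0$, and in particular for one component. The dependence of \eqref{taustar} on $\vartheta$ and $b$ is not claimed to be optimal. All results concern the scheme without spatial discretization.

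\end{document}
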